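\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\Om}{\mathbf{\Omega}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[]{Flux conservation in coherent backscattering to all orders and its conflict with reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coherent backscattering cone carries flux for which the ladder approximation leaves no room. Knothe and Wellens restored the balance in leading order of $1/(k\ell)$ and proposed a hypothesis for the higher orders. We settle this hypothesis for scalar waves in finite samples of arbitrary shape, made of point-like cells with Gaussian disorder, by determining all weighted sums of diagrams that conserve flux. We then construct a hierarchy of approximations that contain the complete cone, converge at every disorder strength and conserve flux exactly. Its first member is given in closed form. Finally, we prove that a selection of diagrams which obeys both flux conservation and reciprocity contains, at each order, either all diagrams or none. Once the Born self-energy is summed, the only such selection is the exact theory.
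\end{abstract}

\pacs{42.25.Dd, 73.20.Fz, 42.25.Fx}

\section{Introduction}

The average intensity reflected by a random medium has a narrow peak in the direction of the source. This coherent backscattering cone was observed in the mid-1980s~\cite{vanAlbada,Wolf}, and its explanation is textbook material~\cite{AM}. Pairs of amplitudes that follow the same path (\textit{ladder diagrams}) produce a smooth background. By reciprocity, an amplitude does not change when its path is reversed. Every ladder diagram therefore has a partner with counterpropagating amplitudes (\textit{maximally crossed diagram}), and these partners produce the cone.

The ladder diagrams already account for all the incident flux, so other processes must compensate the cone. Fiebig \textit{et al}~\cite{Fiebig} attributed the compensation to crossed diagrams with one additional scatterer. Knothe and Wellens~\cite{KW} found that these do not suffice. By attaching the double scattering vertex in all four possible ways to the interior and exterior of the sample, they obtained flux conservation in leading order of $1/(k\ell)$, with $k$ the wave number and $\ell$ the mean free path. Their hypothesis is that the same procedure works for any contribution to the irreducible vertex. They also noted that the new background diagrams have reversed partners of their own, and that additions to the cone call for further changes of the background. This raises the question of whether the alternation ever ends.

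Part of the answer is known from electronic transport. The Ward identity of Vollhardt and W\"olfle~\cite{VW} rests on cutting self-energy diagrams in all possible places. Hastings, Stone and Baranger~\cite{HSB} used this device in a finite conductor to construct a conserving set of diagrams with one crossed ladder, and observed that the construction is general. These works give sufficient conditions, established term by term. A conserving theory of finite samples on the level of the diffusion equation is derived in~\cite{CS}. As for obstructions, Jani\v{s} and Koloren\v{c}~\cite{JK1} argued that, in an infinite system with a Cooper pole, the Ward identity at non-zero frequency difference conflicts with causality. For interacting fermions, an approximation that is conserving in the sense of Baym and Kadanoff and also satisfies the equation of motion is exact~\cite{Smith,KvD}. Our last result is of a similar kind, but it assumes neither a generating functional nor an equation of motion.

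After setting up the model (chapter~\ref{sec:frame}), we derive necessary and sufficient conditions for flux conservation and apply them to the hypothesis of~\cite{KW} (chapter~\ref{sec:scenarios}). We then arrange all interference processes into a hierarchy (chapter~\ref{sec:wl}) and prove that each level converges and conserves flux, without any expansion in $1/(k\ell)$ (chapter~\ref{sec:all}). Finally, we show that the alternation between cone and background does not end before every diagram has been included (chapter~\ref{sec:rec}). To our knowledge, the necessity, the convergence and this last result are new.

\section{Theoretical frame}
\label{sec:frame}

We consider a monochromatic scalar wave in a finite sample surrounded by vacuum. The sample is divided into $N$ point-like cells at arbitrary distinct positions $\rr_i$, with distances $r_{ij}=|\rr_i-\rr_j|$. The amplitudes at these points obey $\psi=\psi_{in}+gV\psi$. Here $V$ is the diagonal matrix of the real scattering strengths of the cells, and
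\begin{equation}
\label{g}
g_{ij}=-\frac{e^{ikr_{ij}}}{4\pi r_{ij}}\quad(i\neq j),\qquad g_{ii}=s_i-\frac{ik}{4\pi}.
\end{equation}
The real number $s_i$ depends on the size and shape of the cell. It replaces the divergent real part of the vacuum Green's function at coinciding points, which white noise in three dimensions requires us to cut off. We write $h=g^*=g^\dagger$. For a matrix $X$, we set $\re X=(X+X^\dagger)/2$ and $\im X=(X-X^\dagger)/2i$, and $\circ$ denotes the entrywise product.

The $V_i$ are Gaussian with zero mean and covariance $C_{ij}$. We distinguish two classes of disorder:
\begin{equation}
\fl C_{ij}=u_i^2\delta_{ij}\quad\mbox{(white noise)},\qquad C_{ij}=u_iu_jB(\rr_i-\rr_j)\quad\mbox{(correlated)}.
\end{equation}
The first is the model of~\cite{KW} with a cutoff. In the second, $B$ is any fixed continuous correlation function of finite range with $B(0)>0$. A \textit{medium} is a choice of $N$ and of the $\rr_i$, $s_i$ and $u_i$.

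With $T=V(1-gV)^{-1}$ and $(e_{\Om})_j=e^{ik\Om\cdot\rr_j}$, the bistatic coefficient is
\begin{equation}
\gamma(\Om)=\frac{\overline{|e_{\Om}^\dagger T\psi_{in}|^2}}{4\pi\varphi_{in}},
\end{equation}
where $\varphi_{in}$ is the incident flux and the bar denotes the disorder average. Integration over directions brings in the matrix
\begin{equation}
J=\frac{k}{4\pi}\int\frac{d\Om}{4\pi}\,e_{\Om}e_{\Om}^\dagger=-\im g .
\end{equation}
It is positive definite, because a wave radiated by point sources has no far field only if it vanishes (Rellich's lemma~\cite{CK}). Thus $g$ is invertible, and superpositions of plane waves realise every vector $\psi_{in}$.

Up to a common factor, the scattered flux is $\psi_{in}^\dagger T^\dagger JT\psi_{in}$ and the flux removed from the incident wave is $-\psi_{in}^\dagger(\im T)\psi_{in}$. An approximation $\langle\ldots\rangle$ to the disorder average therefore conserves flux for all incident waves if and only if
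\begin{equation}
\label{flux}
\langle T^\dagger(g-h)T\rangle=\langle T\rangle-\langle T^\dagger\rangle .
\end{equation}
We also use the full Green's function $\hat g=g+gTg$ and the intensity propagator $\Phi[Y]=\langle\hat g^\dagger Y\hat g\rangle$. Let $K=\im g^{-1}=h^{-1}Jg^{-1}>0$. Multiplying out gives $\hat g^\dagger K\hat g+\im\hat g=h(T^\dagger JT+\im T)g$. Hence, whenever $\langle T^\dagger\rangle=\langle T\rangle^\dagger$, condition (\ref{flux}) is equivalent to
\begin{equation}
\label{fluxG}
\Phi[K]=-\im\langle\hat g\rangle .
\end{equation}

We label diagrams by words. A \textit{word} of order $n$ is a string in which each of $n$ letters occurs twice, the names of the letters being irrelevant. Each letter stands for a factor $V$, and equal letters are contracted by Wick's theorem. Two neighbouring letters form a \textit{step}. A diagram $(A|R)$ for $\overline{T^\dagger XT}$ is a word $AR$ with a \textit{cut}. The steps within $A$ carry $h$, those within $R$ carry $g$, and the cut carries $X$. Diagrams with empty $A$ or empty $R$ represent $\overline{T}$ or $\overline{T^\dagger}$, respectively. For example, $(123|321)$ is a ladder diagram and $(123|123)$ is maximally crossed. The processes called $H_B$ and $L_{Single}$ in~\cite{KW} are exemplified by $(12|3123)$ and $(1|212)$. We write $A^r$ for the reversed string.

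An \textit{approximation} assigns to each diagram a weight $w(A|R)$ that does not depend on the medium. It is a \textit{selection} if all weights are $0$ or $1$, and the exact theory has $w\equiv1$. Summations of skeleton diagrams by the Dyson and Bethe--Salpeter equations are selections, as one sees by expanding their propagators. We call an approximation \textit{conserving} if it satisfies (\ref{flux}), and \textit{reciprocal} if it respects the symmetry $T=T^T$ in the form
\begin{equation}
\label{rec}
\langle T^*_{ab}T_{cd}\rangle=\langle T^*_{ba}T_{cd}\rangle .
\end{equation}
Both properties are required order by order in $C$, for every medium of the class considered.

\section{Analysis of arbitrary scattering scenarios}
\label{sec:scenarios}

Let $W$ be a word of order $n$, and let $w_p$ be its weight when cut after $p$ letters, $0\le p\le 2n$. For $1\le p\le2n$, let $W_p$ be the matrix obtained by assigning $h$ to all steps left of the $p$th letter and $g$ to all steps right of it. Then $W_1$ and $W_{2n}$ are the contributions of $W$ to $\overline{T}$ and $\overline{T^\dagger}$. The diagram with $X=g-h$ in the cut after $p$ letters equals $W_p-W_{p+1}$. Hence
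\begin{equation}
\label{defect}
\langle T^\dagger(g-h)T\rangle-\langle T\rangle+\langle T^\dagger\rangle=\sum_W\sum_{p=1}^{2n}(w_p-w_{p-1})W_p .
\end{equation}
Flux is conserved if the weights do not depend on the cut, which is the observation of~\cite{VW,HSB}. For a converse, we have to exclude hidden cancellations between the $W_p$. This requires an argument, since the distances between points in three dimensions are not independent variables.

\medskip\noindent\textbf{Lemma.} \textit{Consider monomials in the entries $g_{ij}=g_{ji}$ and $h_{ij}=h_{ji}$ in which each index $i$ occurs a prescribed number $d_i\le4$ of times, with at most one factor $g_{ii}$ or $h_{ii}$ for each $i$. Distinct monomials of this kind are linearly independent functions of the $\rr_i$ and $s_i$ on every open set.}

\medskip\noindent\textit{Proof.} The off-diagonal factors and the $d_i$ determine which indices carry a diagonal factor. For a fixed set of such indices, the products of the factors $s_i\pm ik/4\pi$ are linearly independent. It thus suffices to treat off-diagonal monomials in which each index occurs at most four times. By analyticity, a linear relation between them holds for all configurations of distinct points.

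Up to a constant, $\prod_{i<j}g_{ij}^{a_{ij}}h_{ij}^{b_{ij}}$ equals
\begin{equation}
\exp\Big(ik\sum_{i<j}m_{ij}r_{ij}\Big)\prod_{i<j}r_{ij}^{-|m_{ij}|}\prod_{i<j}r_{ij}^{-2c_{ij}},
\end{equation}
where $m_{ij}=a_{ij}-b_{ij}$ and $c_{ij}=\min(a_{ij},b_{ij})$. Note that $\sum_jc_{ij}\le2$. The functions $r_{ij}$ are linearly independent, since only $r_{ij}$ has a cusp at $\rr_i=\rr_j$. Different arrays $m$ therefore give different phases at generic positions. Under the dilation $\rr_i\to\lambda\rr_i$, the relation becomes a sum of exponentials in $\lambda$ with distinct frequencies, multiplied by polynomials in $1/\lambda$. It must then hold for each $m$ separately.

It remains to show that the products $\prod r_{ij}^{-2c_{ij}}$ are independent, which we do by induction on $N$. Fix the first $N-1$ points with no three on a line, and put $\rho_j=(\rr_N-\rr_j)^2$. The dependence on $\rr_N$ is through the functions $1$, $\rho_j^{-1}$, $\rho_j^{-2}$ and $(\rho_j\rho_l)^{-1}$ with $j\neq l$. In a vanishing linear combination of these, the limit $\rr_N\to\rr_j$ shows that $\rho_j^{-2}$ is absent. Next, multiply by $\rho_j\rho_l$ and evaluate at the complex point
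\begin{equation}
\rr_N=(\rr_j+\rr_l+i\,r_{jl}\mathbf{n})/2,
\end{equation}
with $\mathbf{n}$ a generic real unit vector perpendicular to $\rr_j-\rr_l$. There $\rho_j=\rho_l=0$, while every other $\rho_q$ has a non-zero imaginary part. Thus $(\rho_j\rho_l)^{-1}$ is absent. The limit $\rr_N\to\rr_j$ now removes $\rho_j^{-1}$, and the constant follows. Each of the vanishing coefficients is a combination of products of the same type for $N-1$ points, so the induction hypothesis applies. \hfill$\square$

\medskip
We apply the lemma to a fixed matrix element of (\ref{defect}) or (\ref{rec}), whose indices prescribe the $d_i$.

\begin{description}
\item[Correlated disorder:] Take $2n$ cells arranged in $n$ pairs, with $B\neq0$ within each pair and $B=0$ between different pairs. Extract the coefficient of $u_1\cdots u_{2n}$. Every cell is visited once, and each ordering of the cells has exactly one non-vanishing contraction, with the same covariance factor. Every word arises in this way. A monomial and the matrix indices determine the ordering and the point where $h$ changes to $g$. Conditions (\ref{flux}) and (\ref{rec}) therefore imply, respectively,
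\begin{equation}
\label{corr}
w(Av|R)=w(A|vR),\qquad w(A|R)=w(A^r|R).
\end{equation}
Here $v$ is a single letter, and $A$ and $R$ are non-empty in the second relation.

\item[White noise:] Take $n$ cells and extract the coefficient of $u_1^2\cdots u_n^2$. Every cell is visited twice, so the letters are now the labels of the cells. Different strings may have the same value. Write $A\sim A'$ if $A$ and $A'$ have the same first letter, the same last letter and the same steps, counted with multiplicity and without orientation. In a term $W_p$ with $W=AvR$ and $p$th letter $v$, the factors $h$ give the steps of $Av$ and the factors $g$ give those of $vR$. Together with the first letter of $W$, the former determine $v$ by the parity of the number of steps at each cell. Hence (\ref{flux}) implies
\begin{equation}
\label{whiteflux}
\sum_{A'v\sim Av}\ \sum_{vR'\sim vR}\left[w(A'v|R')-w(A'|vR')\right]=0
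\end{equation}
for every word $AvR$. Likewise, (\ref{rec}) implies, for non-empty $A$ and $R$,
\begin{equation}
\label{whiterec}
\hat w(A|R)=\hat w(A^r|R),\qquad \hat w(A|R):=\sum_{A'\sim A}\ \sum_{R'\sim R}w(A'|R').
\end{equation}
\end{description}
Conversely, the terms collected in (\ref{whiteflux}) have equal values for any assignment of cells to letters, so (\ref{whiteflux}) makes (\ref{defect}) vanish for every white noise medium. We have proved:

\medskip\noindent\textbf{Result 1.} \textit{For correlated disorder, an approximation is conserving if and only if the weight of a diagram depends on its word alone. For white noise, it is conserving if and only if (\ref{whiteflux}) holds.}

\medskip
We can now decide the hypothesis of~\cite{KW}. Attaching a vertex $U$ in all four ways and iterating amounts to the Bethe--Salpeter equation $\Phi[Y]=G^\dagger(Y+U[\Phi[Y]])G$. Here $G=\langle\hat g\rangle=(g^{-1}-\Sigma)^{-1}$, with self-energy $\Sigma$. Since $-\im G=G^\dagger(K-\im\Sigma)G$, the matrix $-\im G$ solves this equation for $Y=K-\im\Sigma+U[\im G]$. Therefore
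\begin{equation}
\Phi[K]+\im G=\Phi\big[\im\Sigma-U[\im G]\big].
\end{equation}
As a power series in $C$, the map $\Phi$ is invertible. Flux is thus conserved precisely if the Ward identity holds as a matrix equation,
\begin{equation}
\label{ward}
\im\Sigma=U[\im G].
\end{equation}
The answer now depends on which self-energies are admitted.

If $\im\Sigma$ is \textit{defined} by (\ref{ward}), as is done for infinite systems in~\cite{JK1}, the hypothesis is true to all orders for any vertex taken together with its complex conjugate. Indeed, $U$ is at least of first order in $C$, so (\ref{ward}) can be solved recursively for any prescribed $\re\Sigma$. In general the resulting $\Sigma$ is non-local and depends on both $g$ and $h$.

If $\Sigma$ has to be a sum of self-energy diagrams, the hypothesis is false beyond leading order in $1/(k\ell)$. Add to the ladder vertex only the diagram $(12|12)$ treated in~\cite{KW}. For two cells with white noise, the word $1212$ contributes
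\begin{equation}
u_1^2u_2^2\left(-w_0\,g_{12}^3+h_{12}g_{12}^2-h_{12}^2g_{12}+w_4\,h_{12}^3\right)
\end{equation}
to the $(1,2)$ element of (\ref{defect}). By the lemma, no self-energy weights $w_0$, $w_4$ and no other word can cancel the two middle terms. The missing diagrams are $L_{Single}$ and its conjugate. Their flux was found in~\cite{KW} to scale as $\ln(k\ell)/(k\ell)^2$, so the leading order result of that work is not contradicted. The hypothesis becomes true if the word of each vertex diagram is included in $\Sigma$ and all its interior cuts in $U$, together with those of the reversed word. Then (\ref{ward}) follows as in (\ref{defect}), with $G$ in place of $g$.

\section{Coherent backscattering and weak localisation to all orders}
\label{sec:wl}

The statements so far concern power series. A description of multiple scattering needs infinite families of words that can actually be summed.

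Delete pairs of adjacent equal letters from a word for as long as possible. The outcome does not depend on the order of the deletions, and we call it the \textit{core} of the word. The words with empty core are those without crossing contractions. Their sum is the Green's function $G$ of the self-consistent Born approximation, and the sum of all their cuts is the ladder propagator $Z=Z[Y]$:
\begin{equation}
\label{scba}
G=(g^{-1}-C\circ G)^{-1},\qquad Z=G^\dagger(Y+C\circ Z)G .
\end{equation}
From here on, $G$ has this meaning. It incorporates the boundary of the sample without further approximation.

A core $W=x_1\cdots x_{2n}$ has $2n+1$ gaps, including those at its two ends. Each word with this core is obtained exactly once by inserting words with empty core into the gaps. Write $C_{ij}=\sum_\alpha(v_\alpha)_{ii}(v_\alpha)_{jj}$ with real diagonal matrices $v_\alpha$, and define
\begin{equation}
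W[Q_0,\ldots,Q_{2n}]=\sum_{\alpha_1,\ldots,\alpha_n}Q_0\,v_{\alpha_{x_1}}Q_1\,v_{\alpha_{x_2}}\cdots v_{\alpha_{x_{2n}}}Q_{2n}.
\end{equation}
Summing all cuts of all words whose core lies in a given set yields
\begin{eqnarray}
\langle\hat g\rangle&=\sum_W W[G,\ldots,G],\label{sumG}\\
\Phi[Y]&=\sum_W\sum_{p=0}^{2n}W[\underbrace{G^\dagger,\ldots,G^\dagger}_{p},Z[Y],G,\ldots,G].\label{sumPhi}
\end{eqnarray}

We say that a word has at most $b$ \textit{bundles} if it can be divided into at most $b$ pairs of blocks, the two blocks of a pair being equal or reversed strings. Ladders and crossed ladders of any length are single bundles. Let $\M_b$ be the selection of all diagrams whose core has at most $b$ bundles. It contains every diagram of order $n\le b$, and its first levels are as follows.

\begin{description}
\item[$\M_0$:] Only the empty core occurs. This is the ladder approximation.
\item[$\M_1$:] The cores $1\cdots m\,1\cdots m$ with $m\ge2$ are added. Their middle cuts contain the complete cone. Every word in $\M_1$ has a cut that is a ladder or maximally crossed diagram with propagators $G$, or a term of $G$ itself. For correlated disorder, Result~1 thus shows that $\M_1$ is the smallest conserving selection containing those diagrams.
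\item[$\M_2$:] Among the new cores are $1\cdots j\,W\,j\cdots1$ with $W$ a core of $\M_1$. They describe a ladder leading from the incident wave to a weak localisation loop. This level contains the four attachments of~\cite{KW} for loops of any length, as well as the processes $L_D$ and $L_F$ of that work.
\end{description}

The reversed partner $(A^r|R)$ of a diagram in $\M_b$ belongs to $\M_{b+2}$. To see this, delete adjacent equal letters within $A$ and within $R$. What remains has the form $(A_0L|L^rR_0)$, where $A_0R_0$ is the core. If the cut divides a block of $A_0R_0$, split this block and its partner, which adds one bundle. Reversing $A$ then preserves the pairing of blocks, and $L$ adds one more bundle. Further deletions cannot increase the count.

\section{Flux conservation for all scattering orders}
\label{sec:all}

\noindent\textbf{Result 2.} \textit{Take any positions $\rr_i$, any real $s_i$ and any covariance matrix with $C_{ii}>0$, however large. Then (\ref{scba}) has a unique solution with $\im G<0$. There is a $\theta<1$ such that, for each $b$, the cores of order $n\ge1$ in $\M_b$ contribute at most $\mathrm{const}\cdot n^b\theta^n$ to the norms of (\ref{sumG}) and (\ref{sumPhi}). The sums converge absolutely and satisfy (\ref{fluxG}) exactly.}

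\medskip
To prove this, we start from Theorem~2.1 of~\cite{HRS}. If $\re M>0$ and the linear map $\eta$ preserves the property $\re X>0$, then $MX+\eta(X)X=1$ has exactly one solution with $\re X>0$. We take $M=-ig^{-1}$, so that $\re M=K$, together with $\eta(X)=C\circ X$ and $X=iG$. This gives the existence and uniqueness of $G$. By uniqueness, $G=G^T$, and for weak disorder $G$ agrees with its power series.

Next we use the imaginary part of the Dyson equation to bound the ladder, an idea familiar from random matrix theory~\cite{AEK}. The positive definite matrix $P=-\im G$ satisfies
\begin{equation}
\label{P}
P=G^\dagger KG+\mathcal{L}[P],\qquad \mathcal{L}[X]=G^\dagger(C\circ X)G=\sum_\alpha(v_\alpha G)^\dagger X(v_\alpha G).
\end{equation}
Since $G^\dagger KG>0$, we have $\mathcal{L}[P]\le\theta P$ for some $0<\theta<1$. The map $\mathcal{L}$ preserves positivity, so $\mathcal{L}^m[P]\le\theta^mP$. Taking the trace, and using that $P$ and $G$ are invertible, we find
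\begin{equation}
\label{chain}
\sum_{\alpha_1,\ldots,\alpha_m}\left\|v_{\alpha_1}Gv_{\alpha_2}G\cdots Gv_{\alpha_m}\right\|^2\le c\,\theta^m .
\end{equation}
Here $\|\cdot\|$ is the Frobenius norm and $c$ does not depend on $m$. The same bound holds for the reversed product, which is the transpose. It also holds with $G^\dagger$ in place of $G$, which gives the complex conjugate. In particular, $Z[Y]=\sum_{m\ge0}\mathcal{L}^m[G^\dagger YG]$ converges and is the unique solution of its equation. Comparison with (\ref{P}) shows that
\begin{equation}
\label{ZK}
Z[K]=P=(G^\dagger-G)/2i .
\end{equation}

Now consider one term of (\ref{sumPhi}). If $Z$ lies inside a block, split this block and its partner. The term is then a product of at most $2b+2$ factors of the form appearing in (\ref{chain}), joined by at most $2b+3$ factors $G$, $G^\dagger$ or $Z$. We bound its norm by the product of the norms. The sum over the $\alpha$'s then factorises over the pairs of blocks. By the Cauchy--Schwarz inequality and (\ref{chain}), a pair of length $m$ contributes at most $c\,\theta^m$. These lengths add up to $n$, so the term is bounded by $\mathrm{const}\cdot\theta^n\|Y\|$. A core is fixed by the arrangement and orientation of its blocks and by their lengths. There are thus at most $\mathrm{const}\cdot n^{b-1}$ cores of order $n$, each with $2n+1$ gaps. This proves the stated bound, and (\ref{sumG}) is treated in the same way.

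Finally, we set $Y=K$ and insert (\ref{ZK}). For each core, the sum over gaps telescopes:
\begin{equation}
\fl\sum_{p=0}^{2n}W[G^\dagger,\ldots,G^\dagger,P,G,\ldots,G]=\frac{W[G^\dagger,\ldots,G^\dagger]-W[G,\ldots,G]}{2i}.
\end{equation}
We have $W[G,\ldots,G]^\dagger=W^r[G^\dagger,\ldots,G^\dagger]$, and the cores of $\M_b$ are closed under reversal. Summation over $W$ therefore gives (\ref{fluxG}), which completes the proof.

For white noise, $\M_1$ can be written in closed form. Let $D=\mathrm{diag}(u_i^2)$. For the core $1\cdots m\,1\cdots m$, the matrix between $Q_0$ and $Q_{2m}$ is
\begin{equation}
Q_m^T\circ\left[D(Q_1\circ Q_{m+1})D\cdots D(Q_{m-1}\circ Q_{2m-1})D\right].
\end{equation}
The sums over $m$ and $p$ are geometric series, which converge by (\ref{chain}). With
\begin{equation}
\fl\Lambda=(D^{-1}-G^*\circ G)^{-1},\qquad\Lambda'=(D^{-1}-G\circ G)^{-1},\qquad\Sigma_\times=G\circ(\Lambda'-D),
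\end{equation}
we obtain $\langle\hat g\rangle=G+G\Sigma_\times G$ and
\begin{eqnarray}
\fl\Phi[Y]=Z+Z\Sigma_\times G+G^\dagger\Sigma_\times^\dagger Z+G^\dagger H[Z]G,\label{closed}\\
\fl H[Z]=Z^T\circ(\Lambda-D)+G\circ\left[\Lambda(Z\circ G)\Lambda'\right]+G^*\circ\left[\Lambda'^*(G^*\circ Z)\Lambda\right].\label{H}
\end{eqnarray}
The three terms of (\ref{H}) come from $p=m$, $0<p<m$ and $m<p<2m$. As a direct check, take $Z=G-G^*$. The two square brackets become $\Lambda'-\Lambda$ and $\Lambda-\Lambda'^*$, so that $H[G-G^*]=\Sigma_\times-\Sigma_\times^\dagger$. Together with (\ref{ZK}), this reproduces (\ref{fluxG}).

The complete cone is the first term of (\ref{H}) with $Z$ replaced by $G^\dagger YG$. The remaining corrections to the ladder in (\ref{closed}), together with the change $G\Sigma_\times G$ of the coherent wave, compensate its flux exactly. If we make the same replacement throughout (\ref{H}) and also set $\Lambda'\to D$, we recover the three Hikami box terms of~\cite{Fiebig}, plus $L_{Single}$ and its conjugate. This shows what the Hikami box omits: the further diffusion of the outgoing intensity contained in $Z$, the self-energy $\Sigma_\times$, and the repeated additional scatterers in $\Lambda'$.

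\section{Flux conservation and reciprocity}
\label{sec:rec}

The reversed partners of $\M_b$ are found in $\M_{b+2}$, so one may hope that some other family is closed under both requirements. Let $\mathcal{B}_n=(\emptyset|1122\cdots nn)$. These diagrams describe the attenuation of the coherent wave. They have weight one in every theory that sums the Born self-energy with the Dyson equation.

\medskip\noindent\textbf{Result 3.} \textit{Let an approximation be conserving and reciprocal.}
\begin{itemize}
\item[(i)] \textit{For white noise, suppose that all weights of order $n$ lie in $[0,1]$. If $w(\mathcal{B}_n)=1$, they all equal one. If $w(\mathcal{B}_n)=0$, they all vanish.}
\item[(ii)] \textit{For correlated disorder and arbitrary complex weights, all weights of order $n$ equal $w(\mathcal{B}_n)$.}
\end{itemize}
\textit{In both cases, a selection contains at each order either all diagrams or none.}

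\medskip
We begin with (i). The conditions (\ref{whiteflux}) and (\ref{whiterec}) are linear and hold for the exact theory, so $1-w$ satisfies them as well as $w$. It is therefore enough to show that a non-negative solution $z$ which is not identically zero at order $n$ has $z(\mathcal{B}_n)>0$.

Call a diagram $(A|R)$ \textit{present} if $\hat z(A|R)>0$. Two moves lead from present diagrams to present diagrams.

\begin{description}
\item[Reversal:] If $(A|R)$ is present and $A$, $R$ are non-empty, then $(A^r|R)$ is present, by (\ref{whiterec}). In the word as a whole, this replaces only the step across the cut.

\item[Shift:] If $(A|vR)$ is present, then $(Av|R')$ is present for some $vR'\sim vR$. Indeed, $A'\sim A$ implies $A'v\sim Av$, so one of the terms subtracted in (\ref{whiteflux}) is positive. Then one of the terms $z(A'v|R')$ must be positive too, which is the claim. In the same way, if $(Av|R)$ is present, then $(A'|vR)$ is present for some $A'v\sim Av$.
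\end{description}

A shift may rearrange the side that loses a letter, in a way we cannot control. However, it keeps the order of the letters on the other side, and it preserves the collection of steps of the whole word. Call a letter $v$ \textit{doubled} if $vv$ is a step of the word. Shifts do not change which letters are doubled.

Start from a present diagram in which some letter is not doubled, and proceed as follows.
\begin{enumerate}
\item[1.] Shift the cut to the left until $A$ is empty.
\item[2.] Shift it to the right until a letter $v$ that is not doubled enters $A$ for the first time. Now $A$ ends with $v$, and the second $v$ lies in $R$.
\item[3.] Reverse $A$, which then begins with $v$. The replaced step involves $v$, so no doubled letter is lost.
\item[4.] Shift the cut to the right until $R$ begins with $v$. This must happen, since $R$ contains $v$ and becomes shorter with each shift. The first letter of $A$ is still $v$.
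\item[5.] Reverse $A$. Again the replaced step involves $v$, and the new step across the cut is $vv$.
\end{enumerate}
The result is a present diagram with at least one more doubled letter. After at most $n$ rounds, all letters are doubled. Shifting the cut to the far left gives a present diagram $(\emptyset|W)$ in which every letter is doubled. Every string equivalent to $W$ has the same property and thus represents $\mathcal{B}_n$. Hence $z(\mathcal{B}_n)>0$, which proves (i).

For (ii), the relations (\ref{corr}) state that reversals, and shifts without any rearrangement, leave the weight unchanged. The same five operations connect every diagram of order $n$ to $\mathcal{B}_n$. This completes the proof.

Consequently, any selection that sums the Born self-energy and is both conserving and reciprocal is the exact theory. In particular, no $\M_b$ is reciprocal. It contains only polynomially many cores of order $n$, whereas all the words $1\cdots n\,\pi(1)\cdots\pi(n)$, with $\pi$ a permutation and $\pi(1)\neq n$, are cores. Conversely, no incomplete reciprocal selection that sums the Born self-energy, such as one of parquet type, is conserving. Schemes that adjust the self-energy or the vertex by non-diagrammatic terms, as in~\cite{JK2}, are not restricted by this result.

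\section{Conclusion and outlook}

We have extended flux conservation in coherent backscattering from the leading order in $1/(k\ell)$ to all scattering orders and all disorder strengths, for finite samples of any shape. The hypothesis of Knothe and Wellens holds if the self-energy is defined by the Ward identity (\ref{ward}). With a diagrammatic self-energy it has to be amended by including the other cuts of each word. Equations (\ref{closed}) and (\ref{H}) give the resulting compensation of the complete cone, and the levels $\M_b$ extend it to any fixed number of ladders and crossed ladders.

The two principles behind the problem, reciprocity and flux conservation, cannot both be met exactly by a partial summation that includes the attenuation of the coherent wave. The hierarchy keeps flux conservation exact and supplies the reversed partner of each diagram at most two levels higher.

Several points lie outside these results. The constants in Result~2 depend on the medium, and we have not proved the existence of the continuum limit or of the limit of an infinite slab. We claim neither convergence as $b\to\infty$ nor positivity of the approximate intensity at strong disorder. Results~1 and~3 concern rules that hold for all media, and do not exclude cancellations in one particular sample. For white noise, it remains open whether Result~3 extends to weights outside $[0,1]$.

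\end{document}
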